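\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem \ref{thm:criterion}}
\newtheorem*{thmB}{Theorem \ref{thm:monoidal}}
\newtheorem*{corA}{Corollary \ref{cor:three}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\V}{\mathcal V}
\newcommand{\bV}{\mathbf V}
\newcommand{\Sp}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Algd}{\mathrm{Algd}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\tCat}{2\mathrm{Cat}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Mon}{\mathrm{MonCat}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\ob}{\operatorname{ob}}
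\newcommand{\Loc}{\mathrm L}
\newcommand{\sca}{\Omega^2}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator*{\colim}{colim}

\title{Enriched $(\infty,2)$-categories and strict $2$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an $(\infty,2)$-category whose $2$-cells form spaces, or chain complexes over a field of characteristic zero, is equivalent to a strict one if and only if the $E_2$-algebra of endomorphisms of each identity $1$-cell is equivalent to a strictly commutative monoid. In the case of one object, this identifies the homotopy theory of monoidal simplicial categories, or of monoidal dg categories, with that of monoidal $\infty$-categories equipped with a commutative model for the endomorphisms of the unit. We also determine which weak $3$-categories are equivalent to strict $3$-categories.
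\end{abstract}
\maketitle

\section*{Introduction}

Every $\infty$-category is equivalent to a simplicial category and, by a theorem of Cisinski and Moerdijk \cite{CM}, every $\infty$-operad is equivalent to a simplicial operad. The goal of this paper is to settle the corresponding question for monoidal categories and for $2$-categories. Let $\bV$ be the category of simplicial sets, or of chain complexes over a field of characteristic zero, and let $\V$ be the associated $\infty$-category. By a \emph{strict $\bV$-$2$-category} we mean a category enriched in $\bV$-categories, and by a \emph{weak $\V$-$2$-category} an $\infty$-category enriched in $\V$-enriched $\infty$-categories. For simplicial sets, the weak objects are the $(\infty,2)$-categories. When there is a single object, we are comparing monoidal simplicial categories with monoidal $\infty$-categories, or monoidal dg categories with linear monoidal $\infty$-categories.

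It is well known that strict models do not always exist. The endomorphisms of an identity $1$-cell $1_x$, which we call the \emph{scalars} at $x$, form an $E_2$-algebra (see \cite{KT}), whereas in a strict model they form a commutative monoid, by the argument of Eckmann and Hilton \cite{EH}. This obstruction underlies Lewis's theorem on categories of spectra \cite{Lew}, as well as the observation of Gordon, Power and Street that a tricategory need not be triequivalent to a strict $3$-category \cite{GPS}; see also \cite{Sim}. The known strictification theorems avoid it by leaving part of the structure weak: the interchange law in \cite{GPS}, the composition of $2$-cells in \cite{Hau1}, the units in \cite{JK}. To our knowledge, it has remained open which weak $2$-categories have a model in which everything is strict. Our main result is that the scalars are the only obstruction:

\begin{thmA}
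A weak $\V$-$2$-category is equivalent to a strict $\bV$-$2$-category if and only if, for each object $x$, the $E_2$-algebra of scalars at $x$ is equivalent to a commutative monoid in $\bV$.
\end{thmA}

The proof also classifies the strict models and the maps between them. For monoidal categories, writing $\Loc$ for the $\infty$-categorical localization at the weak equivalences, the result takes the following form:

\begin{thmB}
The square of $\infty$-categories
\begin{equation}\tag{$\ast$}
\begin{split}
\xymatrix{
\Loc\,\Mon(\bV)\ar[r]\ar[d]&\Alg(\Cat(\V))\ar[d]\\
\Loc\,\CMon(\bV)\ar[r]&\Alg_{E_2}(\V)
}
\end{split}
\end{equation}
in which the vertical functors take the endomorphisms of the unit, is cartesian.
\end{thmB}

For instance, a linear monoidal $\infty$-category in which the endomorphisms of the unit have homology concentrated in degree zero comes from a monoidal dg category, in an essentially unique and functorial way (Corollary \ref{cor:discrete}). Both theorems hold as well for diagrams of simplicial sets, and this yields a converse to the observation of Gordon, Power and Street:

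\begin{corA}
A weak $3$-category is equivalent to a strict $3$-category if and only if, for each object $x$, the braiding $c$ of the category of scalars at $x$ satisfies $c_{b,a}c_{a,b}=1$ and $c_{a,a}=1$ for all $a$ and $b$.
\end{corA}

The strategy comes from \cite[Sections 3 and 8]{CM}. There, strictification is reduced to a comparison between the strict and the homotopical ways of adjoining free cells, and this comparison is made by filtering according to the number of occurrences of the new generators and cancelling the superfluous cells. For $\Sigma$-cofibrant operads the two constructions agree. For $2$-categories they do not, and our task is to locate the difference exactly. We show that a free weak $2$-category consists of a discrete set of string diagrams attached to the boundary, with an arbitrary scalar in each region, and that its scalars form the free $E_2$-algebra on the closed connected diagrams, again with a scalar in each bounded region (Theorem \ref{thm:free}). The strict free object has the same description, with a free commutative monoid in place of the free $E_2$-algebra. It follows that the strict free object is also free among weak $2$-categories with strictly commutative scalars, and monadicity then gives the theorems.

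The description of free strict monoidal categories by string diagrams is due to Joyal and Street \cite{JS}. The normal forms which we use, and the decomposition of a diagram into nested components, are those of Delpeuch and Vicary \cite{DV}; their results amount to the statement of Theorem \ref{thm:free} on sets of connected components. The contractibility of spaces of composites is known for pasting schemes by the work of Hackney, Ozornova, Riehl and Rovelli \cite{HORR}, extended in \cite{Cam,Cha}. Those pasting theorems exclude generators whose source or target is an identity, and these are the generators which produce scalars. Our cellular model for mapping spaces goes back to Baues \cite{Bau} and Ziemia\'nski \cite{Zie}.

The paper is arranged as follows. Section \ref{sect:1} recalls what we need about enriched $\infty$-categories. In Section \ref{sect:2}, we introduce the complex of drawings of a graph, and prove that its components are contractible if the graph is connected or attached to the boundary. Section \ref{sect:3} treats the components of a graph which float freely. These results are used in Section \ref{sect:4} to compute free weak $2$-categories. In Section \ref{sect:5}, we prove the strictification theorem and apply it to $3$-categories, and Section \ref{sect:6} is devoted to monoidal categories.

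\section{Weak $2$-categories with prescribed $1$-cells}\label{sect:1}

This section fixes the notation. We use the language of \cite{HTT,HA}, regard ordinary categories as $\infty$-categories, and write $\Sp$ for the $\infty$-category of spaces. Until \ref{par:bases}, $\V$ is an arbitrary presentably symmetric monoidal $\infty$-category.

\begin{paragr}
We write $\Algd(\V)$ for the $\infty$-category of categorical algebras, or algebroids, in $\V$; these are the $\V$-enriched $\infty$-categories without the completeness condition. We use the following facts from \cite{GH,Hau2}. The $\infty$-category $\Algd(\V)$ is presentably symmetric monoidal. The functor $\ob:\Algd(\V)\to\Sp$ is symmetric monoidal and preserves limits and colimits. It is a cartesian fibration, whose cartesian arrows are the fully faithful functors. In a fibre $\Algd_S(\V)$, limits and sifted colimits are computed on hom-objects. The $\infty$-category $\Cat(\V)$ of $\V$-enriched $\infty$-categories is the reflective localization of $\Algd(\V)$ at the fully faithful and essentially surjective functors, and the localization functor, called \emph{completion}, is symmetric monoidal.

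A \emph{weak $\V$-$2$-category} is an object of $\Cat(\Cat(\V))$.
\end{paragr}

\begin{paragr}\label{par:fixed}
Let $G$ be a quiver with set of objects $S$, let $G^*$ be the free category on $G$, and let $\Pi$ be the set of pairs $(u,v)$ of parallel paths in $G$. We define $\tCat_G(\V)$ as the fibre over $G^*$ of the cartesian fibration
$$\Algd_S(\Algd(\V))\longrightarrow\Algd_S(\Sp)\,.$$
An object $Z$ of this fibre has an object of $2$-cells $Z(u,v)$ for each $(u,v)\in\Pi$, whence a functor $U:\tCat_G(\V)\to\V^\Pi$. The construction is functorial in lax symmetric monoidal functors and their transformations. If $\V$ is an ordinary category, $\tCat_G(\V)$ is the ordinary category of strict $\V$-$2$-categories whose category of objects and $1$-cells is $G^*$.

By completing twice, each $Z$ gives a weak $\V$-$2$-category $\widehat Z$ with the same objects of $2$-cells. Every weak $\V$-$2$-category is of this form. Indeed, we may choose representatives $S$ of its objects and representatives $G$ of the $1$-cells between them. As $G^*$ is also the free object of $\Algd_S(\Sp)$ on $G$, we can then restrict to $G^*$ by means of the cartesian fibration above.
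\end{paragr}

\begin{lemma}\label{lem:monadic}
The $\infty$-category $\tCat_G(\V)$ is presentable. The functor $U$ is conservative, preserves sifted colimits, and has a left adjoint $F$. The formation of $F$ commutes with colimit preserving symmetric monoidal functors $\V\to\V'$.
\end{lemma}

\begin{proof}
As sifted $\infty$-categories are weakly contractible, a sifted colimit in the fibre is computed in $\Algd_S(\Algd(\V))$, hence for each pair of objects in a fibre of $\ob$, hence in $\V^\Pi$. A limit in the fibre is obtained from the limit in $\Algd_S(\Algd(\V))$ by restriction along the diagonal of $G^*$, and is thus also preserved by $U$. The fibre is accessible and complete, hence presentable, and $F$ exists by the adjoint functor theorem. Conservativity is clear. Finally, a colimit preserving symmetric monoidal functor has a lax symmetric monoidal right adjoint. The induced right adjoint on $\tCat_G$ commutes with $U$, so the left adjoint commutes with $F$.
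\end{proof}

\begin{paragr}\label{par:scalars}
If $G$ has one object and no arrows, then $\tCat_G(\V)=\Alg(\Alg(\V))$, which is $\Alg_{E_2}(\V)$ by \cite[Theorem 5.1.2.2]{HA}. In general, restriction to the identity $1$-cells defines the functor of \emph{scalars}
$$\sca:\tCat_G(\V)\longrightarrow\Alg_{E_2}(\V)^S\ ,\qquad(\sca Z)_x=Z(1_x,1_x)\,,$$
which preserves sifted colimits. If $\V$ is an ordinary category, $\Alg_{E_2}(\V)$ is the category $\CMon(\V)$ of commutative monoids.
\end{paragr}

\section{Drawings of graphs}\label{sect:2}

In this section and the next one, a poset is identified with its nerve, and an equivalence of posets means a weak homotopy equivalence.

\begin{paragr}
A \emph{graph} $\Gamma$ consists of a finite set of vertices, a finite set of edges, two words of edges $s(p)$ and $t(p)$ for each vertex $p$, and two further words of edges $\inp(\Gamma)$ and $\out(\Gamma)$. Each edge must occur exactly once among $\inp(\Gamma)$ and the words $t(p)$, and exactly once among $\out(\Gamma)$ and the words $s(p)$. The edges in $s(p)$ and $t(p)$ are incident to $p$, and incidence defines the connected components of $\Gamma$.

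A graph is \emph{closed} if $\inp(\Gamma)$ and $\out(\Gamma)$ are empty. It is \emph{anchored} if each of its components contains an edge of $\inp(\Gamma)$ or $\out(\Gamma)$. An \emph{island} is a non-empty connected closed graph, for example an isolated vertex. Any graph is, in a unique way, the disjoint union of an anchored graph and of islands.
\end{paragr}

\begin{paragr}
For a word $w$ in the edges and vertices of $\Gamma$, let $s(w)$ and $t(w)$ be the words obtained by replacing each vertex $p$ by $s(p)$ and by $t(p)$, respectively. A \emph{drawing} of $\Gamma$ is a sequence $D=(w_1,\dots,w_r)$ of such words, called its \emph{levels}, such that each level contains a vertex, each vertex occurs exactly once, and
$$\inp(\Gamma)=s(w_1)\,,\qquad t(w_i)=s(w_{i+1})\,,\qquad t(w_r)=\out(\Gamma)\,.$$
We denote these $r+1$ words by $w_{1/2},\dots,w_{r+1/2}$. For $r=0$, the condition is $\inp(\Gamma)=\out(\Gamma)$.

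The levels define an ordered partition of the set of vertices. Any refinement of this partition determines a drawing $D'\leq D$: if the vertices of $w_i$ are divided into blocks $B_1,\dots,B_m$, then $w_i$ is replaced by $m$ levels, in the $j$-th of which a vertex $p\in B_k$ is replaced by $t(p)$ for $k<j$, and by $s(p)$ for $k>j$. This defines a finite poset $X(\Gamma)$. The ordered partitions of a finite set are the faces of a permutohedron. Therefore $X(\Gamma)$ is the face poset of a regular cell complex whose cells are products of permutohedra. Its $0$-cells, called \emph{generic} drawings, have one vertex in each level.
\end{paragr}

\begin{paragr}\label{par:regions}
A drawing has a picture in the strip $\mathbb R\times[0,r+1]$. We place the letters of $w_h$ from left to right at height $h$, join them to the corresponding letters at the neighbouring heights by straight segments, and prolong $\inp(\Gamma)$ and $\out(\Gamma)$ vertically to the boundary. Each edge becomes an arc on which the height is strictly increasing. The \emph{regions} of $D$ are the components of the complement of the picture in the open strip. If $D'\leq D$, the picture of $D'$ is obtained from that of $D$ by an isotopy which perturbs the heights of the vertices. The regions thus form a locally constant family of sets on $X(\Gamma)$.

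A word of length $m$ has $m+1$ \emph{gaps}, which are its factorizations $w=ab$. The \emph{gap graph} $R(D)$ is the $1$-dimensional complex whose \emph{nodes} are the gaps of the words $w_{i+1/2}$ and whose \emph{arcs} are the gaps of the levels; the arc $w_i=ab$ joins the node $s(a)s(b)$ below it to the node $t(a)t(b)$ above it. If we cut the regions along the lines of height $1,\dots,r$, we get a contractible piece for each node and an interval for each arc. Hence $R(D)$ is homotopy equivalent to the union of the regions.
\end{paragr}

\begin{lemma}\label{lem:forest}
If $\Gamma$ is anchored, then $R(D)$ is a forest. If $\Gamma$ is an island, then $R(D)$ has exactly one cycle, which consists of the leftmost and the rightmost gaps.
\end{lemma}

\begin{proof}
The complement of the regions in the sphere $\mathbb R^2\cup\{\infty\}$ has one component in the first case, and two in the second. By Alexander duality, the first Betti number of $R(D)$ is $0$ or $1$, respectively. For an island, $w_{1/2}$ and $w_{r+1/2}$ are the only empty words, so that the extreme gaps do form a cycle.
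\end{proof}

The region of an island which contains this cycle is called \emph{outer}. Its other regions, and all the regions of an anchored graph, are called \emph{inner}.

\begin{paragr}\label{par:morse}
We shall use the following facts about acyclic matchings on the face poset of a finite regular cell complex \cite[Theorems 11.10 and 11.13]{Koz}. The complex is homotopy equivalent to one with a $d$-cell for each unmatched $d$-cell. If the unmatched cells form a subcomplex, this subcomplex is a deformation retract. Acyclic matchings on the fibres of an order preserving map assemble into an acyclic matching.

Let $D$ be a generic drawing, with levels $w_i=a_ip_ib_i$, where $p_i$ is a vertex. We say that $i<r$ is an \emph{ascent} if $a_it(p_i)$ is a prefix of $a_{i+1}$, and that $D$ is \emph{normal} if it has no ascent.
\end{paragr}

\begin{prop}\label{prop:rigid}
If $\Gamma$ is anchored or is an island, then each component of $X(\Gamma)$ is contractible and contains exactly one normal drawing.
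\end{prop}

\begin{proof}
In a $1$-cell of $X(\Gamma)$, exactly two vertices share a level. We orient this cell away from the face in which the left one of these vertices is the lower one. Let us first prove that there are no oriented cycles.

Let $O$ be the poset with minimal elements \emph{above}, \emph{below} and maximal elements \emph{left}, \emph{right}, whose nerve is a circle. Let $q$ be a vertex, and let $e$ be either another vertex or an edge not incident to $q$, taken together with its end points. In the picture of a drawing, $e$ either meets the horizontal line through $q$, to the left or to the right of $q$, or lies entirely above or below this line. This defines an order preserving map $\pi_e:X(\Gamma)\to O$. If a vertex $p$ is an end of the edge $e$, then $\pi_p\leq\pi_e$, so that these two maps are homotopic.

We claim that $\pi_p$ is null-homotopic for every vertex $p\neq q$. If $p$ and $q$ lie in the same component, a shortest path between them gives a homotopy from $\pi_p$ to $\pi_{p'}$, where $p'$ is joined to $q$ by an edge, and $\pi_{p'}$ is constant. Otherwise $\Gamma$ is anchored, and $\pi_p$ is homotopic to $\pi_e$ for an edge $e$ which reaches the boundary of the strip. Then $\pi_e$ misses one of the values \emph{above} and \emph{below}, and the claim follows.

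An oriented $1$-cell in which $p$ and $q$ share a level is sent by $\pi_p$ to one of the paths
$$\textit{below},\ \textit{left},\ \textit{above}\qquad\text{or}\qquad\textit{above},\ \textit{right},\ \textit{below}\,.$$
These turn in the same direction, and all other $1$-cells are sent to points. An oriented cycle would therefore have non-zero degree under $\pi_p$ for some $p$ and $q$, which is impossible.

We may now order the generic drawings by declaring $E'\preceq E$ if there is an oriented path from $E$ to $E'$. For a drawing $D$, let $\ell(D)$ be the generic refinement which lists the vertices of each level from left to right. Any generic refinement of $D$ is reached from $\ell(D)$ by adjacent transpositions each of which creates an inversion, hence by an oriented path. Thus $\ell$ is order preserving.

Let $E$ be generic, with levels $a_ip_ib_i$. A drawing $D$ with $\ell(D)=E$ is obtained by merging runs of consecutive levels $i,\dots,j$ of $E$, with the vertices in this order from left to right. This is possible if and only if $i,\dots,j-1$ are ascents, and then in a unique way: if $a_{k+1}=a_kt(p_k)m_k$, the merged level is $a_ip_im_ip_{i+1}\cdots m_{j-1}p_jb_j$. The fibre $\ell^{-1}(E)$ is therefore the lattice of subsets of the set of ascents of $E$. Unless $E$ is normal, adding or removing the first ascent is a perfect acyclic matching on this fibre. We obtain an acyclic matching on $X(\Gamma)$ whose unmatched cells are the normal drawings. These have dimension $0$, and \ref{par:morse}, applied to each component, concludes the proof.
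\end{proof}

\section{Islands in a drawing}\label{sect:3}

We now compute $X(\Gamma)$ for an arbitrary graph. The point is that the islands which lie in a given region may be gathered in a single gap, whatever the shape of this region.

\begin{lemma}\label{lem:convex}
Let $I$ be a finite set, and let $B\subset\mathbb R^I$ be a non-empty subset defined by conditions of the forms $h(p)<h(q)$ and $h(p)=h(q)$. The poset of the ordered partitions of $I$ induced by the points of $B$ is contractible.
\end{lemma}

\begin{proof}
Give the poset the topology whose open sets are the lower sets. The preimage in $B$ of a principal lower set is open, convex and non-empty. By \cite[Theorems 2 and 6]{McC}, the nerve of the poset is weakly equivalent to $B$, which is convex.
\end{proof}

\begin{paragr}
Let $\Gamma_0$ be obtained from $\Gamma$ by erasing some edges, and then some isolated vertices. Erasing these letters, and dropping the levels in which no vertex is left, defines an order preserving map $\delta:X(\Gamma)\to X(\Gamma_0)$, which we call a \emph{deletion}.
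\end{paragr}

\begin{lemma}\label{lem:fibres}
Let $\delta:Y\to X_0$ be the restriction of a deletion to unions of components. Let $\rho:Y\to Y'$ be a map of posets whose restriction to each fibre of $\delta$ is an equivalence. Then $(\delta,\rho):Y\to X_0\times Y'$ is an equivalence.
\end{lemma}

\begin{proof}
For $E\in X_0$, let $Y_{\geq E}$ be the poset of those $D$ with $\delta(D)\geq E$. For such a $D$, the drawings $D'\leq D$ with $\delta(D')=E$ correspond to the ordered partitions which refine that of $D$ and induce that of $E$. They form a contractible poset by Lemma \ref{lem:convex}. By Quillen's Theorem A, the inclusion $\delta^{-1}(E)\subset Y_{\geq E}$ is an equivalence. Thus $Y_{\geq E}\to(X_0)_{\geq E}\times Y'$ is an equivalence for every $E$, and the relative form of Theorem A gives the result.
\end{proof}

\begin{lemma}\label{lem:leaf}
Let $q$ be a vertex with exactly one incident edge $e$, whose other end is a vertex $p$. The deletion of $e$ and $q$ is an equivalence.
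\end{lemma}

\begin{proof}
By symmetry, we may assume that $e$ occurs in $t(p)$. Let $E$ be a drawing of the smaller graph. The place of $e$ in $t(p)$ determines a node $\nu$ of $R(E)$ just above $p$. A drawing over $E$ amounts to an upward path in $R(E)$ starting at $\nu$, which records the course of $e$. This path ends on a node if $q$ is alone in its level, and on an arc otherwise. The fibre over $E$ is thus the face poset of the tree of upward paths from $\nu$. It is contractible, and Lemma \ref{lem:fibres} applies with $Y'$ a point.
\end{proof}

\begin{paragr}\label{par:support}
Suppose that $\Gamma=C\amalg\Gamma'$ with $\Gamma'$ closed, and fix a drawing $E$ of $C$. The fibre of $X(\Gamma)\to X(C)$ over $E$ is again the face poset of a regular complex of products of permutohedra: the vertices in one level of $E$ simply count as a single element. For $D$ in this fibre, each occurrence of a letter of $\Gamma'$ in a word $w_h$ of $D$ lies in a gap of $E$. This gap is an arc if $w_h$ contains a vertex of $C$, and a node otherwise. For a subcomplex $H\subset R(E)$, we write $Y_H$ for the set of those $D$ for which all these gaps belong to $H$. It is a subcomplex of the fibre, because a refinement can only move a letter from an arc to one of its ends.
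\end{paragr}

\begin{lemma}\label{lem:prune}
Let $\nu$ be a node of $H$ which is incident to exactly one arc $\varepsilon$ of $H$, and let $H'=H-\{\nu,\varepsilon\}$. The inclusion $Y_{H'}\subset Y_H$ is an equivalence.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $\varepsilon$ lies below $\nu$. The \emph{pocket} of $D\in Y_H$ is the set of vertices of $\Gamma'$ which lie in $\varepsilon$ or in $\nu$. No edge of $\Gamma'$ can leave $\nu$ upwards, since no arc above $\nu$ is in $H$ and $\Gamma'$ is closed. The pocket is therefore empty if and only if $D\in Y_{H'}$.

Suppose that the pocket is not empty, and let $w$ be the lowest level which meets it. Write $w=acb$, where $c$ is the subword which lies in $\varepsilon$ or $\nu$. We call $D$ \emph{mixed} if $a$ or $b$ contains a vertex, and \emph{pure} otherwise. A mixed drawing $D$ has a pure facet $D^-$, obtained by replacing $w$ with the two levels
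$$a\,s(c)\,b\ ,\qquad t(a)\,c\,t(b)\,.$$
The map $D\mapsto D^-$ is a bijection from mixed to pure drawings. Indeed, in a pure drawing, $c$ lies in $\nu$. The level preceding $w$ exists, because the level containing $\varepsilon$ is lower than $w$, and it does not meet the pocket. Its subword in $\nu$ or $\varepsilon$ is $s(c)$; in the case of $\varepsilon$, we use here that the other arcs below $\nu$ are empty. Replacing this subword by $c$ and removing the level $w$ gives the inverse map.

It remains to see that this matching is acyclic. Let $\mu(D)\in\mathbb N^3$ record the number of vertices in the pocket, the number of those in $w$, and the number of vertices outside the pocket which are not higher than $w$. For the lexicographic order, $\mu$ does not increase under refinement, and $\mu(D^-)=\mu(D)$. If $D'$ is a pure facet of a mixed drawing $D$ with $\mu(D')=\mu(D)$, the first two coordinates show that $D'$ separates the pocket vertices of $w$ from the other vertices of $w$. The third shows that they are placed above them, so that $D'=D^-$. Thus $\mu$ strictly decreases along alternating paths, and we conclude by \ref{par:morse}.
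\end{proof}

\begin{paragr}\label{par:pieces}
Let $\Gamma=C\amalg\Gamma'$, where $\Gamma'$ is closed, and $C$ is anchored or is an island. Let $X_0$ be a component of $X(C)$. Since $X_0$ is contractible, the regions of all its drawings are canonically identified. In a drawing of $\Gamma$ over $X_0$, each island of $\Gamma'$ lies in one of these regions, which gives a decomposition $\Gamma'=\coprod_f\Gamma_f$ indexed by the regions. The drawings over $X_0$ with a given decomposition form a union of components $Y\subset X(\Gamma)$.
\end{paragr}

\begin{prop}\label{prop:regions}
If $C$ is anchored, the deletions define an equivalence
$$Y\longrightarrow\prod_fX(\Gamma_f)\,.$$
If $C$ is an island, with outer region $o$, and if $p$ is a vertex of $C$, they define an equivalence
$$Y\longrightarrow X(\Gamma_o\amalg\{p\})\times\prod_{f\neq o}X(\Gamma_f)\,,$$
where $\{p\}$ is an isolated vertex.
\end{prop}

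\begin{proof}
By Lemma \ref{lem:fibres} and Proposition \ref{prop:rigid}, it suffices to prove that the restriction of the map to the fibre over any $E\in X_0$ is an equivalence. Choose a node $\nu_f$ in each inner region $f$ of $E$. Let $H$ consist of these nodes and, if $C$ is an island, of the cycle of $R(E)$. By Lemma \ref{lem:forest}, $H$ is obtained from $R(E)$ by successively removing leaves. By Lemma \ref{lem:prune}, we may therefore replace the fibre by $Y\cap Y_H$.

Suppose that $C$ is anchored, and let $I$ be the disjoint union of the set of levels of $E$ and the set of vertices of $\Gamma'$. An element of $Y\cap Y_H$ consists of a drawing $D_f$ of each $\Gamma_f$ and an ordered partition of $I$. The partition must keep the levels of $E$ distinct and in order, induce the partition of each $D_f$, and place $\Gamma_f$ strictly above the levels below $\nu_f$ and strictly below the others. The preimage of a principal lower set of $\prod_fX(\Gamma_f)$ is thus a poset of the kind considered in Lemma \ref{lem:convex}, and Theorem A gives the result.

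Suppose that $C$ is an island. Let $L$ be the closed graph with a vertex for each level of $E$, and an edge from each level to the next. Substituting the words of $E$ for the letters of $L$ identifies $X(\Gamma_o\amalg L)$ with the poset of those drawings of $\Gamma_o\amalg C$ over $E$ in which $\Gamma_o$ lies in the cycle. The preceding argument now gives an equivalence
$$Y\cap Y_H\longrightarrow X(\Gamma_o\amalg L)\times\prod_{f\neq o}X(\Gamma_f)\,.$$
By Lemma \ref{lem:leaf}, we may delete the vertices of $L$ from both ends, until only the one corresponding to the level of $p$ is left. The composite is the map of the statement.
\end{proof}

\section{Free $2$-categories}\label{sect:4}

\begin{paragr}\label{par:terms}
We return to the notation of \ref{par:fixed}. A \emph{term} $\tau$ from a path $u$ to a parallel path $v$ is a sequence of factorized paths
$$u=a_1u_1b_1\,,\quad a_1v_1b_1=a_2u_2b_2\,,\quad\dots\,,\quad a_nv_nb_n=v\,,$$
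where $(u_i,v_i)\in\Pi$ and $n\geq0$. For $Z$ in $\tCat_G(\V)$, whiskering and vertical composition define the \emph{evaluation}
$$\bigotimes_iZ(u_i,v_i)\longrightarrow Z(u,v)$$
of $\tau$. It is natural in $Z$, and compatible with symmetric monoidal functors in $\V$. By tracing the occurrences of arrows through $\tau$, we see that a term is the same thing as a generic drawing, up to isomorphism, whose edges and regions are compatibly labelled by arrows and objects of $G$.

Let $N(u,v)$ be the set of terms from $u$ to $v$ whose drawing is normal and whose graph is anchored. For $x\in S$, let $N'(x)$ be the set of terms from $1_x$ to $1_x$ whose drawing is normal and whose graph is an island. For a term $\tau$ of either kind, and for $K\in\V^\Pi$ and $A\in\V^S$, put
$$\tau(K,A)=\bigotimes_iK(u_i,v_i)\otimes\bigotimes_fA_{x(f)}\,,$$
where $f$ runs over the inner regions and $x(f)$ is the label of $f$. We define $\Psi_K:\V^S\to\V^\Pi$ and $\Phi_K:\V^S\to\V^S$ by
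$$\Psi_K(A)(u,v)=\coprod_{\tau\in N(u,v)}\tau(K,A)\ ,\qquad\Phi_K(A)_x=\coprod_{\tau\in N'(x)}\tau(K,A)\,.$$
Both functors preserve sifted colimits.

For each of these terms, choose once and for all a term $\tau^+$ obtained by inserting an isolated vertex in each inner region. Given a map $K\to UZ$, the evaluations of the terms $\tau^+$ define natural maps
$$\psi_Z:\Psi_K(\sca Z)\longrightarrow UZ\ ,\qquad\varphi_Z:\Phi_K(\sca Z)\longrightarrow\sca Z\,.$$
\end{paragr}

\begin{thm}\label{thm:free}
Let $Z=F(K)$. Then $\psi_Z$ is an equivalence, and $\varphi_Z$ exhibits $\sca Z$ as the free $E_2$-algebra on $\Phi_K(\sca Z)$.
\end{thm}

The proof is given at the end of this section, after a reduction to the case of spaces and a computation of the free objects in that case.

\begin{paragr}\label{par:universal}
Let $\mathbb B$ be the groupoid of finite sets over $\Pi$. With the Day convolution, $\mathcal U=\mathrm{Fun}(\mathbb B,\Sp)$ is the free presentably symmetric monoidal $\infty$-category on a family indexed by $\Pi$. Any $K\in\V^\Pi$ is the image of this universal family under the colimit preserving symmetric monoidal functor
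$$\lambda_K:\mathcal U\longrightarrow\V\ ,\qquad M\longmapsto\colim_{I\in\mathbb B}\Big(M(I)\otimes\bigotimes_{i\in I}K(u_i,v_i)\Big)\,.$$
All the constructions in the theorem commute with $\lambda_K$, by Lemma \ref{lem:monadic}. It thus suffices to treat the universal family.

Now take $\V=\Sp$, and let $K$ be the family of fibres of a finite set $I$ over $\Pi$. If we give each $i\in I$ the corresponding basis element of $\mathbb N^I$ as its degree, $\lambda_K$ lifts to $\mathbb N^I$-graded spaces. The formula shows that $M(I)$ is the part of $\lambda_K(M)$ of degree $(1,\dots,1)$, which we call the \emph{multilinear part}. Hence it suffices to prove the theorem on multilinear parts, for such families $K$. The pair $(G,K)$ is then a $2$-computad.
\end{paragr}

\begin{paragr}\label{par:W}
We recall a model for the mapping spaces of a cubical set; compare \cite{Bau,Zie}. Our cubical sets have faces and degeneracies, but no connections. The triangulation $Q\mapsto|Q|$, which sends $\square^k$ to $(\Delta^1)^k$, preserves colimits and takes the geometric product to the cartesian product.

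Let $W_k$ be the simplicial category whose objects are the subsets of $\{1,\dots,k\}$, in which the morphisms from $A$ to $B\supset A$ form the nerve of the poset of ordered partitions of $B-A$, and in which composition is concatenation. These categories form a cocubical object, where a degeneracy erases an element. They thus define a colimit preserving functor $W$ from cubical sets to simplicial categories. For $k\geq1$, the category $W_k$ is obtained from $W(\partial\square^k)$ by freely attaching a single permutohedron along its boundary, in the space of maps between the two extreme objects. Indeed, by induction on $k$, the cells of the mapping spaces of $W(\partial\square^k)$ are the strings of proper faces of positive dimension, and these account for all ordered partitions except the one with $\{1,\dots,k\}$ as a block.

This has two consequences. First, $W(Q)(u,v)$ has one cell, a product of permutohedra, for each string of non-degenerate cubes of positive dimension which leads from $u$ to $v$. Second, $W_\bullet$ is Reedy cofibrant. The maps $W_k\to[1]^k$ are weak equivalences, as each poset of partitions has a greatest element. Hence $W(Q)$, like $|Q|$, is naturally a model for the colimit of the $\infty$-categories $[1]^k$ over the cubes of $Q$. In particular, $W(Q)(u,v)$ is naturally the mapping space of the $\infty$-category presented by $|Q|$.
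\end{paragr}

\begin{paragr}\label{par:admissible}
Let $(G,K)$ and $I$ be as in \ref{par:universal}, and let $u,v:x\to y$ be paths. A \emph{graph of type $(u,v)$} is a graph with set of vertices $I$, whose edges are labelled by arrows of $G$ in such a way that $s(i)$, $t(i)$, $\inp$ and $\out$ read $u_i$, $v_i$, $u$ and $v$. We consider these graphs up to renaming of the edges. A drawing is \emph{admissible} if each of its words is composable from $x$ to $y$, the vertex $i$ having the same end points as $u_i$. Equivalently, its regions can be labelled by objects so that each letter has the required objects on its two sides, with $x$ on the far left and $y$ on the far right. By \ref{par:regions}, the admissible drawings form a union of components $X^{\mathrm{ad}}(\Gamma)$ of $X(\Gamma)$.

Any graph $\Gamma$ may itself be regarded as a computad with one object, whose arrows are the edges and whose $2$-cells are the vertices. We write $F_\Gamma$ for the free monoidal $\infty$-category which it generates.
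\end{paragr}

\begin{lemma}\label{lem:model}
The multilinear part of $F(K)(u,v)$ is $\coprod_\Gamma X^{\mathrm{ad}}(\Gamma)$, where $\Gamma$ runs over the graphs of type $(u,v)$. This identification is natural for maps of computads which are bijective on $2$-cells; whiskering adds parallel edges, and composition stacks drawings. In particular, the multilinear part of $F_\Gamma(\inp(\Gamma),\out(\Gamma))$ is $X(\Gamma)$. A deletion is induced by the monoidal functor $F_\Gamma\to F_{\Gamma_0}$ which sends the erased edges to the unit, and the erased vertices to its identity.
\end{lemma}

\begin{proof}
Let $Q(x,y)$ be the cubical set whose non-degenerate $k$-cubes are the composable words from $x$ to $y$ in the arrows of $G$ and the elements of $I$, with exactly $k$ letters in $I$. The faces replace a letter $i$ by $u_i$ or $v_i$. Under concatenation, $Q$ is the category enriched in cubical sets which is obtained from the set $S$ by freely attaching a cell $\varnothing\to\square^0$ for each arrow of $G$, and then a cell $\partial\square^1\to\square^1$ for each element of $I$. Hence $|Q|$ is the corresponding cell complex among categories enriched in the Joyal model structure, with set of objects $S$. These present $\Algd_S(\Cat(\Sp))$ by \cite{Hau1}.

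By its universal property, $F(K)$ is built in $\Algd_S(\Algd(\Sp))$ by the same cell attachments. Completion is a monoidal left adjoint which does not change mapping spaces. Therefore $F(K)(u,v)\simeq W(Q(x,y))(u,v)$ by \ref{par:W}, naturally for maps of cubically enriched categories. The grading counts occurrences of generators, since it is determined by the degrees of the latter.

A cell of the multilinear part is thus a string of composable words in which each $i\in I$ occurs once, that is, an admissible drawing of a graph of type $(u,v)$. Its faces are its refinements, which are pairwise distinct. This gives the identification, and the description of whiskering and composition. Finally, a deletion comes from the map of cubical monoids which sends an erased edge to the empty word and an erased vertex to the degenerate $1$-cube on the empty word. By the description of the degeneracies of $W_\bullet$, this map induces $\delta$.
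\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
We work with multilinear parts, as in \ref{par:universal}. By Lemma \ref{lem:model}, the sources and targets of the two maps decompose according to the underlying graph $\Gamma$, which we now fix. The computads $(G,K)$ and $\Gamma$ both map to the computad obtained from $(G,K)$ by identifying all objects, and the induced functors respect evaluations and $E_2$-structures. Moreover, a drawing obtained by insertion or by stacking is admissible if and only if its constituents are admissible, with matching labels. Our two maps are therefore restrictions, over $X^{\mathrm{ad}}(\Gamma)$, of the corresponding maps for $F_\Gamma$. So we may work in $F_\Gamma$ and forget about labels.

We begin with $\psi$. Let $C$ be the anchored part of $\Gamma$. By Proposition \ref{prop:rigid}, the normal drawings of $C$ correspond to the components of $X(C)$. The source is thus the sum of the spaces $\prod_fX(\Gamma_f)$, indexed by the data of \ref{par:pieces}. Each summand is sent to the corresponding piece $Y$, and these pieces partition $X(\Gamma)$. Consider the composite
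$$\prod_fX(\Gamma_f)\xrightarrow{\ \psi\ }Y\longrightarrow\prod_fX(\Gamma_f)$$
with the equivalence of Proposition \ref{prop:regions}. The monoidal functor $F_\Gamma\to F_{\Gamma_f}$ commutes with the evaluation of $\tau^+$. It sends the edges of $C$ to the unit, and all the arguments except the one in the region $f$ to the identity of the unit. Hence the composite is homotopic to the identity, and $\psi$ is an equivalence.

Now let $\Gamma$ be closed. The part over $\Gamma$ of the free $E_2$-algebra on $\Phi_K(\sca Z)$ is a sum of spaces
$$E_2(J)\times\prod_fX(\Gamma_f)\,,$$
indexed by the following data: a set $\{C_j\}_{j\in J}$ of islands of $\Gamma$, a component of each $X(C_j)$, and a distribution $(\Gamma_f)$ of the other islands among the inner regions $f$ of the $C_j$. On the other hand, the islands in a drawing of $\Gamma$ are nested: each of them either is enclosed by no other, or lies in an inner region of exactly one island which is enclosed by no other. Taking the outermost islands as the $C_j$, we decompose $X(\Gamma)$ into unions of components $Y$ indexed by the same data. As $E_2(J)$ is connected, its operations are homotopic to stacking, so each summand is sent to the corresponding $Y$.

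Choose a vertex $p_j$ in each $C_j$. An island outside $C_j$ encloses $C_j$ if and only if it encloses $p_j$. We may therefore apply the second part of Proposition \ref{prop:regions} to the $C_j$ one after the other, and find that the deletions define an equivalence
$$Y\longrightarrow X(\{p_j\}_{j\in J})\times\prod_fX(\Gamma_f)\,.$$
Deletions induce maps of $E_2$-algebras on scalars. Since the space of drawings of a single isolated vertex and the space $E_2(1)$ are contractible, we see as above that the composite with the map from our summand is the product of the identity of $\prod_fX(\Gamma_f)$ with the map $E_2(J)\to X(\{p_j\}_{j\in J})$ given by the action on the generators $p_j$. The latter is an equivalence, because the scalars of the free object on a graph without edges form the free $E_2$-algebra on its vertices (\ref{par:scalars}).
\end{proof}

\section{Strict models}\label{sect:5}

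We first turn Theorem \ref{thm:free} into a universal property. We then apply it both to an ordinary category and to its localization.

\begin{paragr}\label{par:phi}
Fix $K\in\V^\Pi$, and write $\Phi=\Phi_K$. Let $\mathcal E$ be a presentable $\infty$-category with a conservative right adjoint to $\V^S$ which preserves sifted colimits. We write $\mathcal E^\Phi$ for the $\infty$-category of objects $A$ of $\mathcal E$ equipped with a map $\Phi(A)\to A$ in $\V^S$. Its forgetful functor to $\V^S$ is conservative and preserves sifted colimits. The objects of $\mathcal E^\Phi$ are the algebras for the endofunctor $T$ of $\mathcal E$ which sends $A$ to the free object on $\Phi(A)$. Since $T$ preserves filtered colimits, the initial object of $\mathcal E^\Phi$ is the colimit of the sequence
\begin{equation}\label{eq:adamek}
\varnothing\longrightarrow T(\varnothing)\longrightarrow T^2(\varnothing)\longrightarrow\cdots,
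\end{equation}
where $\varnothing$ is the initial object of $\mathcal E$; see \cite[Section 4.1]{GHK}.

We put $\A=\Alg_{E_2}(\V)^S$. The maps $\varphi_Z$ lift the functor of scalars to a functor
$$\sca:\tCat_G(\V)_{F(K)/}\longrightarrow\A^\Phi\,.$$
\end{paragr}

\begin{lemma}\label{lem:initial}
The object $\sca F(K)$ is initial in $\A^\Phi$.
\end{lemma}

\begin{proof}
Put $A=\sca F(K)$. We must show that the canonical map from the colimit of \eqref{eq:adamek} to $A$ is an equivalence, and it suffices to do so in the universal case $\V=\mathcal U$ of \ref{par:universal}. Every summand of $\Phi$ contains a factor from $K$. Hence, if a map of $\A$ is an equivalence on the sets $I\in\mathbb B$ with fewer than $n$ elements, its image under $T$ is an equivalence on the sets with at most $n$ elements. By Theorem \ref{thm:free}, $T(A)\to A$ is an equivalence. By induction, $T^n(\varnothing)\to T^n(A)\simeq A$ is thus an equivalence on the sets with fewer than $n$ elements.
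\end{proof}

\begin{prop}\label{prop:determined}
Let $Z$ be an object under $F(K)$ such that $\psi_Z$ is an equivalence. Then, for any $Z'$ under $F(K)$, the map
$$\Map_{F(K)/}(Z,Z')\longrightarrow\Map_{\A^\Phi}(\sca Z,\sca Z')$$
is an equivalence.
\end{prop}

\begin{proof}
Regard $M\in\V^S$ as a family concentrated on the pairs $(1_x,1_x)$. An anchored graph has no isolated vertex, and an island with an isolated vertex is reduced to this vertex. Therefore
$$\Psi_{K\amalg M}(A)=\Psi_K(A)\ ,\qquad\Phi_{K\amalg M}(A)=\Phi_K(A)\amalg M\,.$$
By Lemma \ref{lem:initial}, applied to $K\amalg M$, the object $\sca F(K\amalg M)$ is the free object of $\A^\Phi$ on $M$. In particular, $\A^\Phi$ is monadic over $\V^S$, so that each of its objects is the geometric realization of a simplicial diagram of free ones.

Maps $F(K\amalg M)\to Z'$ under $F(K)$ are the same as maps $M\to\sca Z'$. The left adjoint $\Lambda$ of $\sca$ is thus defined on the free object on $M$, with value $F(K\amalg M)$, and therefore exists everywhere. If $A$ is free, the unit $A\to\sca\Lambda A$ is an equivalence, and so is $\psi_{\Lambda A}$, by Theorem \ref{thm:free}. The same holds for every $A$, since $\Lambda$, $\sca$, $U$ and $\Psi_K$ preserve geometric realizations. It follows that the counit $\Lambda\sca Z\to Z$ is an equivalence on scalars, between two objects for which $\psi$ is an equivalence. By the naturality of $\psi$, it is an equivalence, which proves the proposition.
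\end{proof}

\begin{paragr}\label{par:bases}
From now on, $\bV$ is one of the following symmetric monoidal categories:
\begin{itemize}
\item[(a)] the category of simplicial presheaves on a small category, with the cartesian product and the objectwise weak equivalences;
\item[(b)] the category of chain complexes over a field of characteristic zero, with the quasi-isomorphisms.
\end{itemize}
We write $\gamma:\bV\to\V=\Loc\bV$ for the localization. Both $\bV$ and $\V$ are presentably symmetric monoidal. The functor $\gamma$ is symmetric monoidal, and preserves sums and filtered colimits.

We need the following known fact. For a coloured operad $\mathcal P$ in sets, the free $\mathcal P$-algebra functor preserves weak equivalences, the localization $\Loc\,\Alg_{\mathcal P}(\bV)$ is presentable, and its forgetful functor to families of objects of $\V$ is conservative and preserves sifted colimits, with left adjoint induced by the free algebra functor. In case (a), this follows from \cite[Proposition 5.5.8.10 and Corollary 5.5.9.3]{HTT}, together with \cite[Proposition 1.3.4.25]{HA} for diagrams. In case (b), it follows from Hinich's rectification theorem \cite{Hin1}. This applies to $\CMon(\bV)$, and also to $\tCat_G(\bV)$, which is the category of algebras over an operad with set of colours $\Pi$.
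\end{paragr}

\begin{thm}\label{thm:square}
For any quiver $G$, the functor $\gamma$ induces a cartesian square
$$\xymatrix{
\Loc\,\tCat_G(\bV)\ar[r]\ar[d]_{\sca}&\tCat_G(\V)\ar[d]^{\sca}\\
\Loc\,\CMon(\bV)^S\ar[r]&\Alg_{E_2}(\V)^S\,.
}$$
\end{thm}

\begin{proof}
Write $\C\to\A$ for the lower functor, $\mathcal H$ for the fibre product, and $\Theta$ for the comparison functor to $\mathcal H$. The two functors to $\A$ are conservative and preserve sifted colimits, so the same is true of the forgetful functor $\mathcal H\to\V^\Pi$. Let $K\in\bV^\Pi$, and let $P$ be the free strict $\bV$-$2$-category on $K$. We shall prove that $\Theta(P)$ is free on $\gamma K$ in $\mathcal H$. This will show that $\Theta$ is a functor between $\infty$-categories monadic over $\V^\Pi$ which preserves free objects, and hence is an equivalence \cite[Corollary 4.7.3.16]{HA}.

The functor $\gamma$ commutes with $\Phi$, $\Psi$, $\varphi$ and $\psi$, as these are built from sums, tensor products and evaluations of terms. By Theorem \ref{thm:free}, applied to the ordinary category $\bV$, the map $\psi_P$ is an isomorphism. Thus $\psi_{\gamma P}$ is an equivalence.

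By Lemma \ref{lem:initial}, again applied to $\bV$, the family $R=\sca P$, with its map $\varphi_P$, is the colimit of \eqref{eq:adamek} in $\CMon(\bV)^S$, for $T=\mathrm{Sym}\circ\Phi_K$. By \ref{par:bases}, this endofunctor preserves weak equivalences and induces the endofunctor of $\C$ associated with $\Phi=\Phi_{\gamma K}$, and the localization to $\C$ preserves the initial object and filtered colimits. Therefore $R$ is initial in $\C^\Phi$.

Now consider an object of $\mathcal H$, given by $Z\in\tCat_G(\V)$, by $B\in\C$, and by an equivalence $\sca Z\simeq B$ in $\A$. A map $\gamma K\to UZ$ makes $B$ into an object of $\C^\Phi=\C\times_\A\A^\Phi$. The fibre of
$$\Map_{\mathcal H}(\Theta P,(Z,B))\longrightarrow\Map(\gamma K,UZ)$$
over this map is
$$\Map_{F(\gamma K)/}(\gamma P,Z)\times_{\Map_\A(R,B)}\Map_\C(R,B)\,.$$
By Proposition \ref{prop:determined}, the first factor is $\Map_{\A^\Phi}(R,B)$. The fibre is thus $\Map_{\C^\Phi}(R,B)$, which is contractible.
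\end{proof}

\begin{thm}\label{thm:criterion}
A weak $\V$-$2$-category is equivalent to a strict $\bV$-$2$-category if and only if, for each object $x$, the $E_2$-algebra of scalars at $x$ is equivalent to a commutative monoid in $\bV$.
\end{thm}

\begin{proof}
The condition is necessary by \ref{par:scalars}. Conversely, write the weak $2$-category as $\widehat Z$, with $Z\in\tCat_G(\V)$, as in \ref{par:fixed}. The condition says that $\sca Z$ lifts to $\Loc\,\CMon(\bV)^S$. By Theorem \ref{thm:square}, $Z$ then comes from $\tCat_G(\bV)$.
\end{proof}

\begin{paragr}
Let $\Cat_1\subset\Cat(\Sp)$ be the full subcategory of ordinary categories. A \emph{weak $3$-category} is a weak $\Cat_1$-$2$-category. Its scalars are $E_2$-algebras in $\Cat_1$, that is, braided monoidal categories \cite[Example 5.1.2.4]{HA}. The following lemma is known (see \cite{Kim}); we recall the proof.
\end{paragr}

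\begin{lemma}\label{lem:braided}
A braided monoidal category $B$ is equivalent to a commutative monoid in the category of small categories if and only if $c_{b,a}c_{a,b}=1$ and $c_{a,a}=1$ for all objects $a$ and $b$.
\end{lemma}

\begin{proof}
The conditions are invariant under braided equivalence, hence necessary. Suppose that they hold, so that $B$ is symmetric. The permutations which fix a list of objects are generated by transpositions of equal objects, and so act trivially on its tensor product. Any two tensor products of the same multiset of objects are therefore related by a unique canonical isomorphism. Choosing one product for each multiset, we obtain an essentially surjective symmetric monoidal functor $g:M\to B$ from the free commutative monoid $M$ on the objects of $B$. The category with objects $M$ and morphisms $B(gm,gn)$ inherits a symmetric monoidal structure whose constraints are all identities.
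\end{proof}

\begin{cor}\label{cor:three}
A weak $3$-category is equivalent to a strict $3$-category if and only if, for each object $x$, the braiding $c$ of the category of scalars at $x$ satisfies $c_{b,a}c_{a,b}=1$ and $c_{a,a}=1$ for all $a$ and $b$.
\end{cor}

\begin{proof}
Only the sufficiency needs a proof. Let $\bV$ be the category of simplicial presheaves on $\Delta$. Rezk's classifying diagram functor from small categories to $\bV$ preserves products, and induces a product preserving full embedding $\iota:\Cat_1\to\V$. Let $h$ be the left adjoint of the classifying diagram functor. It sends an external product of simplicial sets $A\boxtimes B$ to the product of the fundamental category of $A$ with the fundamental groupoid of $B$. It thus preserves finite products of representables, hence all finite products. It is the composite of the fundamental category functor with the left Quillen functor $t_!$ of \cite{JT}, and so sends weak equivalences to equivalences. It therefore induces a product preserving functor $\bar h:\V\to\Cat_1$, with $\bar h\iota\simeq1$.

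Present the weak $3$-category by $Z\in\tCat_G(\Cat_1)$. By Lemma \ref{lem:braided}, the scalars of $\iota Z$ come from commutative monoids in $\bV$. By Theorem \ref{thm:square}, we have $\iota Z\simeq\gamma P$ for some $P\in\tCat_G(\bV)$. Then $Z\simeq\bar h\gamma P$ is represented by the strict $3$-category $hP$.
\end{proof}

\section{Monoidal simplicial categories and monoidal dg categories}\label{sect:6}

\begin{paragr}
Let $\bV$ be as in \ref{par:bases}, and let $\Mon(\bV)$ be the category of small strict monoidal $\bV$-categories and strict monoidal functors. Such a functor is a weak equivalence if it becomes an equivalence in $\Cat(\V)$. For simplicial sets these are the Dwyer--Kan equivalences, and for chain complexes the quasi-equivalences. In contrast with the previous section, the objects are no longer fixed.
\end{paragr}

\begin{thm}\label{thm:monoidal}
The square $(\ast)$ of the introduction is cartesian.
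\end{thm}

\begin{proof}
Let $\mathcal M$ be the fibre product. We regard a set $G$ as a quiver with one object. Let $\mathbf P$ be the category of pairs $(G,P)$, with $G$ a set and $P\in\tCat_G(\bV)$, the morphisms being the strict monoidal functors which send generating objects to generating objects. Let $\mathcal L$ be the $\infty$-category of objects $M$ of $\mathcal M$ equipped with a set $G$ and a map $G\to\ob M$ such that $G^*\to\ob M$ is surjective on components. We shall show that both functors
$$\mathbf P\longrightarrow\mathcal L\longrightarrow\mathcal M$$
are localizations.

Completion and restriction along $G^*\to\ob M$ are mutually inverse: the map from an algebroid to its completion is fully faithful, and the map from the restriction to $M$ is fully faithful and essentially surjective. They identify $\mathcal L$ with the cartesian fibration over the category of sets whose fibre over $G$ is the fibre product of Theorem \ref{thm:square}. Thus $\mathbf P\to\mathcal L$ is a map of cartesian fibrations which preserves cartesian arrows and is a localization on each fibre. Such a map is a localization \cite[Proposition 2.1.4]{Hin2}.

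For any chain $M_0\to\dots\to M_n$ in $\mathcal M$, the $\infty$-category of its lifts to $\mathcal L$ is not empty, as we may choose generating sets $G_0\subset\dots\subset G_n$ one after the other. It has binary sums, given by disjoint unions, and is therefore weakly contractible. This means that the Rezk nerve of $\mathcal L$, relative to the arrows which become invertible in $\mathcal M$, is the complete Segal space of $\mathcal M$. Since the Rezk nerve presents the localization \cite[Theorem 3.8]{MG}, the functor $\mathcal L\to\mathcal M$ is a localization.

The arrows of $\mathbf P$ which become invertible in $\mathcal M$ are the weak equivalences, so that $\Loc\mathbf P\simeq\mathcal M$. Finally, the forgetful functor $\mathbf P\to\Mon(\bV)$ has a right adjoint, which restricts a monoidal $\bV$-category $M$ along $(\ob M)^*\to\ob M$. The unit and the counit are fully faithful and essentially surjective, hence $\Loc\mathbf P\simeq\Loc\,\Mon(\bV)$.
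\end{proof}

\begin{cor}\label{cor:discrete}
The homotopy theory of strict monoidal simplicial categories in which the endomorphisms of the unit are homotopy discrete is equivalent to that of monoidal $\infty$-categories with the same property. Over a field of characteristic zero, the same holds for strict monoidal dg categories and linear monoidal $\infty$-categories in which the endomorphisms of the unit have homology concentrated in degree zero.
\end{cor}

\begin{proof}
On the objects with these properties, both $\Loc\,\CMon(\bV)$ and $\Alg_{E_2}(\V)$ reduce to the ordinary category of commutative monoids in sets, or of commutative algebras. The lower functor of $(\ast)$ is thus an equivalence over these objects, and so is the upper one.
\end{proof}

\begin{rem}
The existence of a strict model depends only on the full subcategory spanned by the unit. For example, let $A$ be a dg algebra over a field of characteristic zero. A small full monoidal subcategory of the derived $\infty$-category of $A$-bimodules comes from a monoidal dg category if and only if the $E_2$-algebra of Hochschild cochains of $A$ is equivalent to a commutative dg algebra. This condition is the same for all such subcategories.
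\end{rem}

\end{document}
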